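\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\csp}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\sA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\LH}{\mathbb{L}_{\mathcal{H}}}

\title{A Short Proof of the Relational Width Bound for First-Order
Expansions of Homogeneous Graphs with Bounded Strict Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wrona proved that a first-order expansion of a countably infinite homogeneous
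graph $\cH$ has relational width $(2,\LH)$ whenever it has bounded strict
width. Here $\LH$ is the larger of $3$ and the size of the largest minimal
forbidden subgraph of $\cH$. His proof goes case by case through the complexity
classifications of constraint satisfaction problems over homogeneous graphs.

We give a short proof of the whole theorem, with one shrinking procedure for all
homogeneous graphs. It uses no complexity classification, no canonical
operations and no theorem on finite-domain CSPs. Instead of ruling out cycles of
implications between pairs of variables, we show that the conditions on such a
cycle are equivalent inside every constraint, so that they can be imposed
simultaneously.
\end{abstract}

\section{Introduction}

In the constraint satisfaction problem $\csp(\sA)$ of a relational structure
$\sA$, one has to assign values to variables so that given tuples of variables
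land in given relations of $\sA$. For finite $\sA$ the problem is in P or
NP-complete, as conjectured by Feder and Vardi~\cite{FV} and proved by
Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk}. The same dichotomy is conjectured
for structures definable in finitely bounded homogeneous structures, and it is
known for those definable in homogeneous graphs~\cite{BP,BW,BMPP}.

Many tractable CSPs are solved by establishing local consistency, and relational
width records how much consistency is required. A finite structure that has any
relational width has relational width $(2,3)$~\cite{Barto}. For infinite
structures, Wrona~\cite{W1} asked for the relational width under the stronger
assumption of bounded strict width, where local consistency also guarantees that
partial solutions extend to solutions. He settled the question for first-order
expansions of homogeneous graphs. His proof takes from~\cite{BP,BW,BMPP} the
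lists of canonical operations responsible for tractability, determines which
quaternary relations they violate, and then applies one of three strategies for
shrinking an instance.

Later work has reproved parts of this theorem in other settings. Wrona treated
binary structures without forbidden substructures of sizes $3$ to
$6$~\cite{W2}, and symmetric binary structures with free
amalgamation~\cite{W3}. Nagy and Pinsker~\cite{NP} and Nagy, Pinsker and
Wrona~\cite{NPW} treated a class of structures with finite duality. The results
in~\cite{W3,NPW} need only (directed) quasi J\'onsson operations. Mottet, Nagy,
Pinsker and Wrona~\cite{MNPW} used canonical operations to obtain the bound from
bounded width alone for the Henson graphs and for the union of infinitely many
infinite cliques. None of these results gives the bound for the union of two
infinite cliques or for the infinite matching, and we know of no proof of the
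whole theorem other than the original one.

\subsection{Our results}

We give a new proof of the following statement from~\cite{W1}. The notions
involved are defined in Sections~\ref{sect:prelim} and~\ref{sect:min}.

\begin{flushleft}
\textbf{Main result.} \textit{Every first-order expansion of a countably
infinite homogeneous graph $\cH$ that has bounded strict width has relational
width $(2,\LH)$.}
\end{flushleft}

We quote two results, both also used in~\cite{W1}: the list of homogeneous
graphs~\cite{LW} and the description of strict width by
polymorphisms~\cite{BD,BC}. Everything else is proved here. We do not assume
that the non-edge relation belongs to the language.

The idea is as follows. Restricting the values of one pair of variables in a
locally consistent instance may force a restriction on another pair, and these
implications may form cycles. Going around a cycle defines a relation on pairs
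of vertices. Near-unanimity forces the cycle to remember the two starting
vertices modulo an equivalence relation, and this information decides all the
conditions on the cycle. It also forces each of the two remembered classes to be
carried, at every step, by a \emph{single} variable. Consistency on triples of
variables is enough to compare what single variables carry. Hence any two
conditions on the cycle are equivalent in every constraint in which they meet.

Several ingredients are borrowed. Shrinking to a simple instance, together with
Observation~\ref{obs:simple} and Remark~\ref{rem:sharp}, comes from~\cite{W1}.
The digraph of implications comes from~\cite{W2}. Restricting an instance along
a maximal component is done in~\cite{W3}, and for finite domains by Barto and
Kozik~\cite{BK}. Lemma~\ref{lem:fibre} is a local form of a standard fact about
absorption in reflexive digraphs, see~\cite{KKMM}; a related induction
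on the arguments of a near-unanimity operation appears in~\cite{W1,W2}.
Lemmas~\ref{lem:single} and~\ref{lem:cycle} are modelled on two classical
consequences of congruence distributivity, namely J\'onsson's
lemma~\cite{Jonsson} and the absence of skew congruences on products~\cite{FH}.
Lemma~\ref{lem:loop} could be deduced from the extension theorems of
Hrushovski~\cite{Hrushovski} and Herwig~\cite{Herwig}, but we prove it directly.
Our contribution is the use of these tools to analyse the cycles
(Lemmas~\ref{lem:cycle} and~\ref{lem:coherent}), which replaces the case
analysis of~\cite{W1}.

\subsection{Outline of the paper}

Sections~\ref{sect:prelim} and~\ref{sect:min} fix the terminology and deal with
simple instances. Section~\ref{sect:suff} introduces a condition, coherence,
under which an instance can be shrunk. Section~\ref{sect:low} derives coherence
from bounded strict width and concludes the proof.

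\section{Preliminaries}\label{sect:prelim}

The $i$-th entry of a tuple $d$ is $d[i]$. Maps are applied to tuples entrywise.
A binary relation on $A^2$ is identified with a quaternary relation on $A$.

\subsection{Graphs, relations and formulas}

Throughout, $\cH=(A;E)$ is a countably infinite graph that is
\emph{homogeneous}: all isomorphisms between its finite induced subgraphs extend
to automorphisms. Let $N$ be the set of pairs of distinct non-adjacent vertices.
The non-empty relations among $=$, $E$ and $N$ are called \emph{orbitals}. By
homogeneity, two tuples are in the same orbit of $\Aut(\cH)$ if and only if
corresponding pairs of their entries lie in the same orbitals. In particular,
$\Aut(\cH)$ is transitive on $A$.

We call a relation \emph{definable} if it is a union of orbits, or equivalently,
first-order definable in $\cH$. There are finitely many definable relations of
each arity. A definable binary relation $\Gamma$ is a union of orbitals and so
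is symmetric. Hence its reflexive transitive closure $\langle\Gamma\rangle$ is a
definable equivalence relation.

\begin{theorem}[Lachlan and Woodrow~\cite{LW}]\label{thm:LW}
The graph $\cH$ or its complement is one of the following: a disjoint union of
cliques of equal size; the random graph, into which all finite graphs embed; or,
for some $k\geq 3$, the Henson graph into which exactly the finite graphs
without a $k$-clique embed.
\end{theorem}

In each case, up to isomorphism, only finitely many finite graphs are minimal
among those that do not embed into $\cH$. Let $\LH$ be the maximum of $3$ and
their sizes. Thus a finite graph embeds into $\cH$ as soon as its induced
subgraphs with at most $\LH$ vertices do.

\begin{observation}\label{obs:chain}
The definable equivalence relations on $A$ form a chain. If $\theta$ is one of
them and is not equality, then $A^2\setminus\theta$ contains at most one orbital.
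\end{observation}

\begin{proof}
There are at most three orbitals, which gives the second claim. The first could
only fail if $E$ and $N$ were non-empty and both $E\cup{=}$ and $N\cup{=}$ were
transitive. But then, for $(a,b)\in E$ and $(a,c)\in N$, the pair $(b,c)$ could
lie in no orbital.
\end{proof}

From now on $\sA$ is a \emph{first-order expansion} of $\cH$, that is, a
structure on $A$ whose relations are $E$ and finitely many further definable
relations. A relation is \emph{pp-definable} if it is defined by a formula built
from the relations of $\sA$ and equality by conjunction and existential
quantification. Such relations are definable.

\subsection{The universal-algebraic approach}

A \emph{polymorphism} of $\sA$ is a homomorphism $f\colon\sA^n\to\sA$.
Polymorphisms preserve all pp-definable relations. We call $f$ a \emph{quasi
near-unanimity operation} if $f(x,\dots,x,y,x,\dots,x)=f(x,\dots,x)$ for all
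$x,y\in A$ and every position of $y$. It is \emph{oligopotent} if the map
$x\mapsto f(x,\dots,x)$ agrees on each finite set with some automorphism of
$\sA$.

\subsection{The constraint satisfaction problem}

An \emph{instance} $\cI$ consists of a finite set $\cV$ of variables and
finitely many \emph{constraints}. A constraint is a set $R\subseteq A^U$ of
assignments to a non-empty set $U\subseteq\cV$, its \emph{scope}. We say that
$R$ \emph{covers} the variables in $U$ and the pairs in $U^2$. A \emph{solution}
is a map $\cV\to A$ whose restriction to the scope of each constraint $R$
belongs to $R$. An instance is \emph{non-trivial} if no constraint is empty.

In an instance of $\csp(\sA)$, every constraint is given by an atomic formula of
$\sA$. More generally, $\cI$ is an instance \emph{over $\sA$} if all its
constraints are pp-definable.

\section{Consistency and Minimality}\label{sect:min}

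\begin{definition}
Let $1\leq k\leq l$. An instance is \emph{$(k,l)$-minimal} if every set of at
most $l$ variables is contained in the scope of a constraint, and any two
constraints have the same projection to every set of at most $k$ variables that
they both cover.
\end{definition}

To establish $(k,l)$-minimality, one adds the constraint $A^U$ for every
non-empty set $U$ of at most $l$ variables. One then keeps restricting
constraints by the projections of other constraints to at most $k$ common
variables, until nothing changes. Applied to an instance of $\csp(\sA)$, this
yields a $(k,l)$-minimal instance over $\sA$ with the same solutions. The
structure $\sA$ has \emph{relational width $(k,l)$} if a solution exists
whenever the result is non-trivial.

The structure $\sA$ has \emph{strict width $k$}, where $k\geq2$, if for some
$l\geq k$ the following holds in every instance obtained by establishing
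$(k,l)$-minimality: each partial assignment that satisfies the projections of
all constraints to its domain extends to a solution. It has \emph{bounded strict
width} if it has strict width $k$ for some $k$. We use this notion only through
the next theorem, which holds for all $\omega$-categorical structures.

\begin{theorem}[\cite{BD,BC}]\label{thm:qnu}
The structure $\sA$ has strict width $k$ if and only if it has a $(k+1)$-ary
polymorphism that is an oligopotent quasi near-unanimity operation.
\end{theorem}

Let $\cI$ be a non-trivial $(2,\LH)$-minimal instance over $\sA$. For
$p=(x,y)\in\cV^2$, the relation
\[
\cI_p=\cI_{x,y}=\{t(p)\mid t\in R\}
\]
is the same for all constraints $R$ covering $p$. It is a non-empty pp-definable
union of orbitals, and $\cI_{x,x}$ is equality. Since $\LH\geq3$, any three
variables $x,y,z$ are covered by a common constraint. Therefore
\begin{equation}\label{eq:triangle}
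\text{for every }(a,c)\in\cI_{x,z}\text{ there is }b\text{ with }
(a,b)\in\cI_{x,y}\text{ and }(b,c)\in\cI_{y,z}.
\end{equation}
We call $\cI$ \emph{simple} if every $\cI_p$ is a single orbital.

\begin{observation}\label{obs:simple}
A simple non-trivial $(2,\LH)$-minimal instance over $\sA$ has a solution.
\end{observation}

\begin{proof}
Write $x\sim y$ if $\cI_{x,y}$ is equality. By~\eqref{eq:triangle}, $\sim$ is an
equivalence relation and $\cI_{x,y}$ depends only on the classes of $x$ and $y$.
Define a graph on $\cV/{\sim}$ by joining these classes when $\cI_{x,y}=E$.
Representatives of at most $\LH$ classes are covered by one constraint, and any
assignment in that constraint embeds the subgraph on these classes into $\cH$.
So the whole graph embeds, and we get $s\colon\cV\to A$ with $s(p)\in\cI_p$ for
all $p$. On the scope of a constraint $R$, the map $s$ is in the same orbit as
any $t\in R$. Hence $s$ is a solution.
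\end{proof}

\begin{remark}\label{rem:sharp}
If all orbitals are relations of $\sA$, neither number in $(2,\LH)$ can be
lowered. Two different orbitals imposed on one pair of variables survive
$(1,l)$-minimality for every $l$. The constraints $x=y$, $y=z$, $O(x,z)$, with
$O$ an orbital other than equality, survive $(2,2)$-minimality. If $\LH>3$, the
instance that describes by $E$ and $N$ a minimal non-embeddable graph on $\LH$
vertices survives $(2,\LH-1)$-minimality, since all proper induced subgraphs
embed. None of these instances has a solution.
\end{remark}

\section{A Condition Sufficient for Low Relational Width}\label{sect:suff}

Let $\cI$ be a non-trivial $(2,\LH)$-minimal instance over $\sA$. The vertices
of its \emph{implication digraph} $\cG_\cI$ are the pairs $(p,C)$ such that
$p\in\cV^2$, the relation $C$ is pp-definable, and
$\emptyset\neq C\subsetneq\cI_p$. There is an arc from $(p,C)$ to $(q,C')$ if
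some constraint $R$ covers $p$ and $q$ and
\[
C'=\{t(q)\mid t\in R,\ t(p)\in C\}.
\]
We say that $R$ \emph{witnesses} the arc. Note that every vertex has a loop.

\begin{definition}
The instance $\cI$ is \emph{coherent} if for all $(p,C)$ and $(q,C')$ in the
same strongly connected component of $\cG_\cI$, every constraint $R$ covering
$p$ and $q$, and every $t\in R$, we have $t(p)\in C$ if and only if
$t(q)\in C'$.
\end{definition}

\begin{lemma}\label{lem:shrink}
If all non-trivial $(2,\LH)$-minimal instances over $\sA$ are coherent, then all
of them have solutions.
\end{lemma}

\begin{proof}
Let $\cI$ be such an instance. We use induction on the total number of orbitals
in the relations $\cI_p$. By Observation~\ref{obs:simple} we may assume that
some $\cI_p$ contains two orbitals. One of them is $=$ or $E$, and both of these
are pp-definable. So the finite digraph $\cG_\cI$ is non-empty, and it has a
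strongly connected component $\cK$ that no arc leaves.

By coherence with $p=q$, a pair $q$ occurs in at most one vertex of $\cK$. Put
$D_q=C$ if $(q,C)\in\cK$, and $D_q=\cI_q$ if $q$ does not occur in $\cK$.
Replace each constraint $R$ by the pp-definable constraint
\[
R'=\{t\in R\mid t(q)\in D_q\text{ for all pairs }q\text{ covered by }R\}.
\]
We claim that $R'$ projects onto $D_q$ for every pair $q$ that it covers. This
is clear if $R$ covers no pair occurring in $\cK$. Otherwise, by coherence,
$R'=\{t\in R\mid t(p)\in C\}$ for \emph{any one} vertex $(p,C)\in\cK$ with $p$
covered by $R$. If $q$ occurs in $\cK$, take $p=q$, and the claim follows. If it
does not, the projection of $R'$ to $q$ is a non-empty pp-definable subset of
$\cI_q$. It cannot be a proper subset, for then $R$ would witness an arc leaving
$\cK$.

So the new instance is non-trivial and $(2,\LH)$-minimal, and it has fewer
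orbitals. By induction it has a solution, which also solves $\cI$.
\end{proof}

\section{Constraint Languages with Low Relational Width}\label{sect:low}

In this section $\sA$ has bounded strict width. We prove that every non-trivial
$(2,\LH)$-minimal instance over $\sA$ is coherent.

\subsection{Loops in Transitive Relations}

The first lemma concerns $\cH$ alone. It is the only step in which the
individual graphs of Theorem~\ref{thm:LW} appear.

\begin{lemma}\label{lem:loop}
Let $S$ be a definable transitive relation on $A^2$, and let $X\subseteq A^2$ be
a non-empty set in which every element has an $S$-successor. Then $(d,d)\in S$
for some $d\in X$.
\end{lemma}

\begin{proof}
The set $X$ contains an infinite $S$-walk. Passing to a subsequence, we get
$d_0,d_1,\ldots\in X$, all in one orbital, with $(d_i,d_j)\in S$ for $i<j$. It
suffices to find a closed $S$-walk through some element of this orbital, for
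then $(d_0,d_0)\in S$. Complementing $\cH$ does not change the orbits, so we may
assume that $\cH$ itself is one of the graphs listed in Theorem~\ref{thm:LW}.

If $\cH$ is a union of cliques, then $d_0$ and $d_1$ lie in a finite induced
subgraph that is a union of cliques of equal size. This subgraph has an
automorphism $\alpha$ with $\alpha(d_0)=d_1$. All tuples
$(\alpha^i(d_0),\alpha^{i+1}(d_0))$ are in the orbit of $(d_0,d_1)$, so
$d_0,\alpha(d_0),\alpha^2(d_0),\dots$ is an $S$-walk. It returns to $d_0$.

Now let $\cH$ be the random graph or a Henson graph. If some $d_i$ and $d_j$
with $i<j$ agree in the first entry or in the second entry, then $(d_j,d_i)$ is
in the orbit of $(d_i,d_j)$, and we are done. Otherwise each vertex occurs in at
most two of the pairs, so some $d_j$ is disjoint from $d_0$. Form a graph from
four disjoint copies $e_0,e_1,e_2,e_3$ of $d_0$ by joining $e_i$ to $e_{i+1}$
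(indices modulo $4$) exactly as $d_0$ is joined to $d_j$. Each clique of this
graph lies within two consecutive copies, so the graph embeds into $\cH$. There
$e_0,e_1,e_2,e_3,e_0$ becomes a closed $S$-walk.
\end{proof}

\subsection{Relations Preserved by Near-Unanimity Operations}

Strict width enters the proof only through the following lemma.

\begin{lemma}\label{lem:fibre}
Let $Q\subseteq A^2\times A^r$ be pp-definable, and let $\Gamma$ be its
projection to the first two coordinates. Let $u\in A^r$ and
$\Gamma_u=\{(x,x')\mid(x,x',u)\in Q\}$. If $(a,a')\in\langle\Gamma\rangle$ and
$\Gamma_u$ contains $(a,a)$ and $(a',a')$, then there is a directed
$\Gamma_u$-walk from $a$ to $a'$.
\end{lemma}

\begin{proof}
Choose $a=a_0,a_1,\dots,a_m=a'$ and $u_1,\dots,u_m\in A^r$ with
$(a_{i-1},a_i,u_i)\in Q$. Composing the polymorphism from Theorem~\ref{thm:qnu}
with an automorphism, we get an $n$-ary polymorphism $f$ such that
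$f(x,\dots,x,y,x,\dots,x)=x$ for every position of $y$ and all $x,y$ among the
finitely many vertices named so far. For $1\leq j\leq n$ put
\[
g_j(x)=f(a',\dots,a',x,a,\dots,a),\qquad\text{with $x$ in position $j$.}
\]
Apply $f$ to $j-1$ copies of $(a',a',u)$, the tuple $(a_{i-1},a_i,u_i)$, and
$n-j$ copies of $(a,a,u)$. This gives $(g_j(a_{i-1}),g_j(a_i),u)\in Q$. So there
is a directed $\Gamma_u$-walk from $g_j(a)$ to $g_j(a')$. These walks fit
together, since $g_1(a)=a$, $g_j(a')=g_{j+1}(a)$ for $j<n$, and $g_n(a')=a'$.
\end{proof}

We apply Lemma~\ref{lem:fibre} twice. The first application shows that a class
determined by two vertices is determined by one of them.

\begin{lemma}\label{lem:single}
Let $T\subseteq A^3$ be pp-definable and let $\theta$ be an equivalence relation
on $A$. Suppose that for $(a,b,c)\in T$ the $\theta$-class of $a$ is a function
of $(b,c)$. Then it is a function of $b$ alone or a function of $c$ alone.
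\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of all $(a,a')$ such that $T$ contains triples
$(a,b,c)$ and $(a',b',c)$ with a common third entry. Define $\Gamma'$ in the
same way with a common second entry. By Observation~\ref{obs:chain} and
symmetry, we may assume
$\langle\Gamma'\rangle\subseteq\langle\Gamma\rangle$.

Let $(a,b,c),(a',b,c')\in T$, so that $(a,a')\in\langle\Gamma\rangle$. Apply
Lemma~\ref{lem:fibre} with $u=(b,b)$ to
\[
Q(x,x',y,y')\;\equiv\;\exists z\,\bigl(T(x,y,z)\wedge T(x',y',z)\bigr),
\]
whose projection is $\Gamma$. The relation $\Gamma_u$ contains $(a,a)$ and
$(a',a')$, and $\Gamma_u\subseteq\theta$ by hypothesis. Hence
$(a,a')\in\theta$, and the class of $a$ is a function of $b$.
\end{proof}

The second application describes what happens along a cycle of implications. For
pairs $d,e\in A^2$ we write $d\approx_\theta e$ if $(d[1],e[1])\in\theta$ and
$(d[2],e[2])\in\theta$.

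\begin{lemma}\label{lem:cycle}
Let $C\subseteq D\subseteq A^2$ be definable. Let $S\subseteq D\times D$ be a
pp-definable transitive relation such that every element of $D$ has an
$S$-successor and an $S$-predecessor, and all $S$-successors of elements of $C$
lie in $C$. Then there is an equivalence relation $\theta$ on $A$ such that
\begin{enumerate}
\item[\textup{(i)}] $d\approx_\theta e$ for all $(d,e)\in S$, and
\item[\textup{(ii)}] if $d,e\in D$ and $d\approx_\theta e$, then $d\in C$ if and
only if $e\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=1,2$ let $S_r=\{(d[r],e[r])\mid(d,e)\in S\}$. By
Observation~\ref{obs:chain}, and since we may swap the two entries of all pairs,
we can assume $\langle S_2\rangle\subseteq\langle S_1\rangle$. Then
$\theta=\langle S_1\rangle$ satisfies~(i).

Suppose that $d\in C$, $e\in D\setminus C$ and $d\approx_\theta e$. Then
$\theta$ is not equality, and $d$ and $e$ lie in different orbitals. By
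Observation~\ref{obs:chain}, one of the pairs $d,e$ belongs to $\theta$, and
hence both do. So the definable sets
\[
X=C\cap\theta\qquad\text{and}\qquad Y=(D\setminus C)\cap\theta
\]
are non-empty. By~(i) and the hypotheses, every element of $X$ has a successor
in $X$, and every element of $Y$ has a predecessor in $Y$. Lemma~\ref{lem:loop},
applied to $S$ and to its converse, gives $(a,b)\in X$ and $(a',b')\in Y$ that
are each $S$-related to themselves. After moving $(a',b')$ by an automorphism we
have $b'=b$.

Now $(a,b),(a',b)\in\theta$, so $(a,a')\in\theta=\langle S_1\rangle$. Apply
Lemma~\ref{lem:fibre} with $u=(b,b)$ to
\[
Q(x,x',y,y')\;\equiv\;S\bigl((x,y),(x',y')\bigr),
\]
whose projection is $S_1$. We obtain an $S$-walk from $(a,b)\in C$ to
$(a',b)\notin C$, a contradiction.
\end{proof}

\subsection{The Main Result}

\begin{lemma}\label{lem:coherent}
Every non-trivial $(2,\LH)$-minimal instance $\cI$ over $\sA$ is coherent.
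\end{lemma}

\begin{proof}
Fix a strongly connected component of $\cG_\cI$ and a closed walk
\[
(p_0,C_0)\to(p_1,C_1)\to\dots\to(p_m,C_m)=(p_0,C_0),\qquad m\geq1,
\]
that visits all its vertices. Let $R_i$ witness the $i$-th arc, and put
$P_i=\{(t(p_{i-1}),t(p_i))\mid t\in R_i\}$. A \emph{run} is a sequence
$(d_0,\dots,d_m)$ of pairs with $(d_{i-1},d_i)\in P_i$ for $1\leq i\leq m$. The
two projections of $P_i$ are $\cI_{p_{i-1}}$ and $\cI_{p_i}$. Hence every
$d_i\in\cI_{p_i}$ extends to a run, and so does every $(d_{i-1},d_i)\in P_i$.

\medskip\noindent
\emph{Step 1: the conditions are equivalent along a run.}
Let $S$ be the pp-definable relation consisting of the endpoints $(d_0,d_m)$ of
all runs. Repeating the closed walk replaces $S$ by a power of $S$ under
composition. There are only finitely many such powers, so one of them is
idempotent, and we may assume that $S$ is transitive. In a run,
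$d_{i-1}\in C_{i-1}$ implies $d_i\in C_i$. Thus Lemma~\ref{lem:cycle} applies
with $C=C_0$ and $D=\cI_{p_0}$, and gives an equivalence relation $\theta$. By
(i) and (ii), $d_m\in C_0$ implies $d_0\in C_0$. This closes the chain of
implications, so in every run and for every $i$,
\begin{equation}\label{eq:run}
d_i\in C_i\iff d_0\in C_0.
\end{equation}

\medskip\noindent
\emph{Step 2: each starting class is carried by single variables.}
Fix $r\in\{1,2\}$, and define the \emph{label} of a run to be the $\theta$-class
of $d_0[r]$. The label is a function of $d_i$. Indeed, two runs that agree at
position $i$ can be continued from there in the same way, and then both starting
pairs are $\approx_\theta$-equivalent to the common final pair by~(i).

Apply Lemma~\ref{lem:single} to the pp-definable relation consisting of the
triples $(d_0[r],d_i[1],d_i[2])$ of all runs. It gives $k_i\in\{1,2\}$ and
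$\varphi_i\colon A\to A/\theta$ such that every run has label
$\varphi_i(d_i[k_i])$. Let $z_i$ be the variable $p_i[k_i]$. We claim that for
$i\leq j$,
\begin{equation}\label{eq:agree}
(a,c)\in\cI_{z_i,z_j}\implies\varphi_i(a)=\varphi_j(c).
\end{equation}
We use induction on $j$. If $j=i$, then $a=c$. If $j>i$,
then~\eqref{eq:triangle} gives $b$ with $(a,b)\in\cI_{z_i,z_{j-1}}$ and
$(b,c)\in\cI_{z_{j-1},z_j}$. As $R_j$ covers $z_{j-1}$ and $z_j$, some
$t\in R_j$ sends them to $b$ and $c$. Extend $(t(p_{j-1}),t(p_j))$ to a run. Its
label is both $\varphi_{j-1}(b)$ and $\varphi_j(c)$, and
$\varphi_{j-1}(b)=\varphi_i(a)$ by induction. This proves~\eqref{eq:agree}.

\medskip\noindent
\emph{Step 3: the conditions are equivalent in every constraint.}
Let $R$ be a constraint covering $p_i$ and $p_j$, where $i\leq j$, and let
$t\in R$. Choose runs $(d_0,\dots,d_m)$ and $(e_0,\dots,e_m)$ with $d_i=t(p_i)$
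and $e_j=t(p_j)$. Their labels are $\varphi_i(t(z_i))$ and $\varphi_j(t(z_j))$,
which are equal by~\eqref{eq:agree}. This holds for both choices of $r$, so
$d_0\approx_\theta e_0$. Now \eqref{eq:run} and~(ii) give
\[
t(p_i)\in C_i\iff d_0\in C_0\iff e_0\in C_0\iff t(p_j)\in C_j.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Every first-order expansion $\sA$ of a countably infinite homogeneous graph
$\cH$ that has bounded strict width has relational width $(2,\LH)$.
\end{theorem}

\begin{proof}
Establishing $(2,\LH)$-minimality turns an instance of $\csp(\sA)$ into a
$(2,\LH)$-minimal instance over $\sA$ with the same solutions. If this instance
is non-trivial, it has a solution by Lemmas~\ref{lem:coherent}
and~\ref{lem:shrink}.
\end{proof}

\section{Summary and Future Work}

We have derived the theorem of~\cite{W1} from one property of locally consistent
instances, coherence. Since strict width was used only in Lemma~\ref{lem:fibre},
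the hypothesis can be weakened. It is enough that for every finite $F\subseteq A$
there are ternary polymorphisms $J_1,\dots,J_n$ satisfying on $F$ the directed
J\'onsson identities~\cite{KKMM}
\[
J_1(x,x,y)=x,\quad J_j(x,y,x)=x,\quad J_j(x,y,y)=J_{j+1}(x,x,y),\quad
J_n(x,y,y)=y.
\]
To see this, put $g_j(x)=J_j(a,x,a')$ in the proof of that lemma and apply $J_j$
to $(a,a,u)$, $(a_{i-1},a_i,u_i)$ and $(a',a',u)$.

The question from~\cite{W1} for arbitrary finitely bounded homogeneous structures
is not answered here. Our argument uses the symmetry of the orbitals,
Observation~\ref{obs:chain} and Lemma~\ref{lem:loop}, and the last of these fails
in the presence of a definable strict order such as that of $(\mathbb{Q};<)$.
It would be interesting to find a replacement for coherence in such structures.

\end{document}
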